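\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Ground state cocycles and wave equations]{Ground state cocycles for subordinated Schr\"odinger operators and their application to wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize subcriticality, criticality and supercriticality of all subordinations of a non-negative Schr\"odinger operator by a single Markov semigroup. It exists even when there is no excessive function, and we show by examples that this case occurs. We also prove that subcriticality is equivalent to the boundedness of one wave with non-negative initial velocity, and we identify the bounded waves in the critical case.
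\end{abstract}

\section{Introduction}
Let $\mathcal L$ be the generator of an irreducible regular Dirichlet form on $L^2(E;m)$, let $\mu$ be a signed smooth Radon measure for which $H=-\mathcal L+\mu$ is non-negative, and let $\Phi\not\equiv0$ be a Bernstein function. We study the subordinated Schr\"odinger operator $\Phi(H)$, of which $(-\Delta+V)^\beta$ is the standard example. It is called subcritical if it satisfies a Hardy-type inequality, critical if it has a ground state, and supercritical if neither holds (Definition \ref{def:type}).

Takeda \cite{T14} and Takeda and Uemura \cite{TU23} identified subcriticality and criticality of $H$ with transience and recurrence of its Doob transform by an excessive function $h$. Ooi and Sobajima \cite[Theorems 3.5--3.7]{OS26} extended this to $\Phi(H)$ under their condition (IB), which asks that $\Phi$ have a drift or arbitrarily small jumps. Ooi \cite{O26} then gave spectral criteria for complete Bernstein functions. In these characterizations the supercritical case is the one in which no $h$ exists, and no process is attached to it. Transforms by $\alpha$-excessive functions, as in \cite{MR95}, are always available, but they shift the operator by $\alpha>0$ and so lose its type. Schmidt \cite{Sc21} proved the same trichotomy for irreducible positivity preserving forms and excluded the third case for semigroups of integral operators. He pointed out that he had no concrete example of that case, and we know of none given since.

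We give a probabilistic characterization that covers all three cases. The ratio $h(y)/h(x)$ is replaced by a multiplicative cocycle $r(x,y)$ on a Borel equivalence relation. We prove that an excessive cocycle \emph{always} exists, that it is unique unless $H$ is subcritical, and that it defines a Dirichlet form on $E\times(0,\infty)$ with operator $\wt H$ (Theorem \ref{thm:exist}). For every $\Phi$, the operator $\Phi(H)$ is subcritical if $\Phi(\wt H)$ is transient, and otherwise $\Phi(\wt H)$ is recurrent. In the recurrent case, $\Phi(H)$ is critical or supercritical according as the $E$-component of the Markov semigroup does or does not have a $\sigma$-finite invariant measure equivalent to $m$ (Theorem \ref{thm:main}). The characterization in \cite{OS26} is the special case $r(x,y)=h(y)/h(x)$, now without (IB) (Corollary \ref{cor:doob}).

We also show that the third case occurs. For every $\Phi$ there is a diffusion on a compact group and a continuous potential such that $H\ge0$ and $\Phi(H)$ is supercritical. On the other hand, a non-zero absolutely continuous part in a single transition kernel rules this out (Theorem \ref{thm:super}). In one family of examples we find the exact exponent at which $H^\beta$ passes from subcritical to supercritical; it is never critical (Example \ref{ex:torus}).

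Finally, we consider the solution $w_g$ of
\begin{equation}\label{eq:wave}
\partial_t^2w=-\Phi(H)w,\qquad w(0)=0,\qquad \partial_tw(0)=g.
\end{equation}
For a strong Feller process and $\mu^+$ in the Kato class, \cite[Theorem 4.9]{OS26} shows that subcriticality makes $w_g$ bounded in $L^2$ for all $g\in C_c(E)$. The converse in \cite[Theorem 4.10]{OS26} passes from bounded waves for $H$ to subcriticality of $H^\beta$ for $\beta<1$ only. Sobajima \cite{So25} asked whether a critical operator can have only bounded waves. It cannot: with no additional hypothesis, $\Phi(H)$ is subcritical if and only if $w_g$ is bounded for one non-zero $g\ge0$ (Theorem \ref{thm:wave1}). In the critical case, under the hypotheses of \cite[Theorem 4.9]{OS26}, $w_g$ is bounded exactly when $g\in C_c(E)$ is orthogonal to the ground state, and all unbounded waves are proportional up to bounded terms (Theorem \ref{thm:wave2}, Corollary \ref{cor:SF}). For the free and fractional wave equations, the role of $\int g\,dx$ in $L^2$-growth is known from \cite{I21,IZ24,KM26}.

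Several ideas come from elsewhere. The space $E\times(0,\infty)$ is modelled on Maharam's extension of a nonsingular transformation \cite{Mah64}, and the recurrence assertion is an analogue of her theorem that this extension preserves conservativity. Lemma \ref{lem:gsr} is the usual non-local ground state representation (see \cite{FS08}), written for a cocycle. Example \ref{ex:torus} rests on the mechanism of Kakutani's dichotomy \cite{Kak48}. Section \ref{sec:wave} uses the classical time averaging behind equipartition of energy, small functions in the sense of \cite{N84}, and a Poincar\'e inequality of the kind found in \cite[Section 4.8]{FOT11} and \cite{PT06}.

Section \ref{sec:pre} fixes the setting and recalls criteria for subcriticality. Section \ref{sec:main} contains the characterization, Section \ref{sec:wave} treats wave equations, and Section \ref{sec:ex} gives the examples. Facts on positivity and kernels are collected in Appendix \ref{app}.

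We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of the real $L^2$-space at hand, and $L^2_+$ for its positive cone.

\section{Criticality and subcriticality of a Schr\"odinger form}\label{sec:pre}
Our setting is that of \cite{OS26}. The space $E$ is locally compact, separable and metric, $m$ is a Radon measure of full support, and $(\cE,\cD(\cE))$ is an irreducible regular Dirichlet form on $L^2=L^2(E;m)$. The measures $\mu^\pm$ are smooth and Radon, $\mu=\mu^+-\mu^-$, and
\[
\cE^\mu(f,g)=\cE(f,g)+\int_Efg\,d\mu,\qquad f,g\in\cD(\cE)\cap C_c(E),
\]
is assumed non-negative and closable. Let $H$ be the operator of its closure and $T_t=e^{-tH}$.

For a self-adjoint $A\ge0$ put $q_A(u)=\|A^{1/2}u\|^2$, with $q_A(u)=\infty$ for $u\notin\cD(A^{1/2})$. Then
\begin{equation}\label{eq:form}
t^{-1}\ip u{u-e^{-tA}u}\uparrow q_A(u)\qquad(t\downarrow0).
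\end{equation}
We consider the following condition, which implies $q_A(|u|)\le q_A(u)$.
\begin{enumerate}
\item[(PI)] $e^{-tA}f>0$ a.e.\ for all $t>0$ and all non-zero $f\in L^2_+$.
\end{enumerate}
The operator $H$ satisfies (PI) by Lemma \ref{lem:PI}. This is the only property of $H$ used in Sections \ref{sec:pre}--\ref{sec:wave}, except in Corollary \ref{cor:SF}.

Throughout, $\Phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu(ds)$ is a non-zero Bernstein function, and $\eta_t$ is the probability measure on $[0,\infty)$ with Laplace transform $e^{-t\Phi}$. Since $e^{-t\Phi(H)}=\int T_s\,\eta_t(ds)$ and $\eta_t\ne\delta_0$, the operator $\Phi(H)$ also satisfies (PI). Concavity and monotonicity give $\Phi(\lambda)\ge\Phi(1)(\lambda\wedge1)$, and hence
\begin{equation}\label{eq:compare}
\ip u{u-T_tu}\le\frac{t\vee1}{\Phi(1)}\,q_{\Phi(H)}(u).
\end{equation}

\begin{definition}\label{def:type}
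Let $A\ge0$ satisfy (PI).
\begin{enumerate}
\item $A$ is \emph{subcritical} if there is a strictly positive bounded $g\in L^1$ with $\int|u|g\,dm\le q_A(u)^{1/2}$ for all $u\in L^2$.
\item $A$ is \emph{critical} if there are $f_k\in L^2$ and $0<h<\infty$ with $q_A(f_k)\to0$ and $f_k\to h$ a.e. We call $h$ a \emph{ground state}.
\item $A$ is \emph{supercritical} if it is neither subcritical nor critical.
\end{enumerate}
\end{definition}
This is \cite[Definition 3.3]{OS26}, with approximating sequences in place of the extended space. By Fatou's lemma, (1) and (2) exclude each other. Note that a supercritical operator in this sense has no negative spectrum. A Dirichlet form, or its operator, is \emph{transient} if it satisfies (1), and \emph{recurrent} if it satisfies (2) with $h=1$; see \cite[Sections 1.5, 1.6]{FOT11}.

For $g\in L^2$ with spectral measure $\rho_g$ relative to $A$, put
\[
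I_A(g)=\int_{[0,\infty)}\frac{\rho_g(d\lambda)}\lambda=\lim_{z\downarrow0}\ip g{(z+A)^{-1}g}=\int_0^\infty\ip g{e^{-tA}g}\,dt\in[0,\infty].
\]
It is finite if and only if $g\in\operatorname{Ran}A^{1/2}$. It is also the least constant $C$ such that
\begin{equation}\label{eq:dual}
\ip gu^2\le Cq_A(u)\qquad\text{for all }u\in\cD(A^{1/2});
\end{equation}
use the Cauchy--Schwarz inequality in one direction and $u=(z+A)^{-1}g$ in the other. Under (PI), $|g|\le g'$ implies $I_A(g)\le I_A(g')$.

A \emph{divergent null sequence} for $A$ is a sequence of strictly positive $u_k\in L^2$ with $q_A(u_k)\le8^{-k}$ and $u_k\to\infty$ a.e. The next lemma is essentially known (\cite{Sc21}, \cite[Theorem 3.15]{OS26}). We include a short proof.

\begin{lemma}\label{lem:null}
If $A\ge0$ satisfies {\rm(PI)}, the following are equivalent.
\begin{enumerate}
\item $A$ is subcritical.
\item $I_A(g)<\infty$ for some non-zero $g\in L^2_+$.
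\item $I_A(g)<\infty$ for some strictly positive $g\in L^2$.
\item $A$ has no divergent null sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2)$\Rightarrow$(3), replace $g$ by $e^{-A}g$. For (3)$\Rightarrow$(1), apply \eqref{eq:dual} to $|u|$ and replace $g$ by a smaller strictly positive, bounded, integrable function. Fatou's lemma gives (1)$\Rightarrow$(4).

Suppose that (2) fails. For $\varepsilon>0$ consider the convex set
\[
K_\varepsilon=\{v\in L^2: v\le u\text{ for some }u\text{ with }q_A(u)\le\varepsilon\}.
\]
If it were not dense, some non-zero $g\in L^2$ would satisfy $\sup_{v\in K_\varepsilon}\ip gv<\infty$. Then $g\ge0$, because $-L^2_+\subset K_\varepsilon$, and \eqref{eq:dual} would hold with a finite constant by homogeneity. So $K_\varepsilon$ is dense. Fix a strictly positive $\varphi\in L^2$, and choose $u_k'$ with $q_A(u_k')\le8^{-k}/4$ and $\|(k\varphi-u'_k)_+\|\le2^{-k}$. Then $u_k'\to\infty$ a.e. For small $c_k>0$, the functions $|u_k'|+c_k(1+A)^{-1}\varphi$ form a divergent null sequence, so (4) fails.
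\end{proof}

Since $1/\Phi(\lambda)\le(1+1/\lambda)/\Phi(1)$, the lemma shows that
\begin{equation}\label{eq:subsub}
H\text{ subcritical}\ \Longrightarrow\ \Phi(H)\text{ subcritical}.
\end{equation}

\section{Cocycles and criticality of a subordinated Schr\"odinger form}\label{sec:main}
Let $T_t(x,dy)$ be a kernel representing $T_t$, and let $J_t(dx,dy)=m(dx)T_t(x,dy)$. This is a symmetric $\sigma$-finite measure on $E\times E$ (Appendix \ref{app}). It may be singular with respect to $m\otimes m$.

\begin{definition}
A \emph{cocycle} is a Borel equivalence relation $\cR\subset E\times E$ together with a Borel function $r:\cR\to(0,\infty)$ such that $r(x,y)r(y,z)=r(x,z)$ for equivalent $x,y,z$. It is \emph{excessive} for $H$ if, for every $t>0$,
\[
J_t(\cR^c)=0\qquad\text{and}\qquad\int r(x,y)\,T_t(x,dy)\le1\quad\text{for a.e. }x.
\]
Two excessive cocycles are \emph{equivalent} if they agree $J_t$-a.e.\ for every $t>0$. An excessive cocycle is a \emph{coboundary} if it is equivalent to $h(y)/h(x)$ for some Borel $h:E\to(0,\infty)$.
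\end{definition}

Every $h$ in the set
\[
\mathcal H_+(H)=\{h:0<h<\infty,\ T_th\le h\text{ a.e.\ for all }t>0\}
\]
gives an excessive cocycle $h(y)/h(x)$ on $\cR=E\times E$, and every coboundary arises in this way. For an excessive cocycle put $\wt E=E\times(0,\infty)$, $\wt m=m\otimes2a\,da$, and
\begin{equation}\label{eq:lift}
Q_t(x,dy)=r(x,y)T_t(x,dy),\qquad \wt T_tF(x,a)=\int F\big(y,a\,r(x,y)\big)\,Q_t(x,dy).
\end{equation}
Thus the first coordinate moves according to $Q_t$, and the second records the cocycle along the path. We call $\wt T_t$ the \emph{lift} of $T_t$. If $r=h(y)/h(x)$, the substitution $a=c\,h(x)$ turns $\wt m$ into $h^2m\otimes2c\,dc$, and turns $\wt T_t$ into Doob's $h$-transform acting in $x$ with $c$ fixed.

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item $H$ has an excessive cocycle.
\item If $H$ is not subcritical, the excessive cocycle is unique up to equivalence, and $Q_t1=1$ a.e.\ for every $t>0$.
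\item For every excessive cocycle, $\wt T_t=e^{-t\wt H}$, where $\wt H$ is the operator of a Dirichlet form on $L^2(\wt E;\wt m)$.
\end{enumerate}
\end{theorem}

In case (2) we call $r$ the \emph{ground state cocycle}. The Dirichlet form in (3) is not claimed to be regular or irreducible.

\begin{theorem}\label{thm:main}
Let $r$ be any excessive cocycle for $H$, and let $\Phi$ be any non-zero Bernstein function.
\begin{enumerate}
\item $\Phi(H)$ is subcritical if and only if $\Phi(\wt H)$ is transient.
\item $\Phi(H)$ is critical if and only if $\Phi(\wt H)$ is recurrent and $(Q_t)$ has a $\sigma$-finite invariant measure equivalent to $m$.
\item $\Phi(H)$ is supercritical if and only if $\Phi(\wt H)$ is recurrent and $(Q_t)$ has no such measure.
\end{enumerate}
In the recurrent case, the invariant measure exists if and only if $r$ is a coboundary. Then $r$ is equivalent to $h(y)/h(x)$ for every ground state $h$ of $\Phi(H)$.
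\end{theorem}

The next theorem involves the following non-singularity condition.
\begin{enumerate}
\item[(NS)] For some $t>0$, the measure $J_t$ is not singular with respect to $m\otimes m$.
\end{enumerate}

\begin{theorem}\label{thm:super}
\begin{enumerate}
\item Under {\rm(NS)}, no $\Phi(H)$ is supercritical.
\item For every $\Phi$ there are a strongly local irreducible regular Dirichlet form on a compact space and a continuous function $W$ such that, for $\mu=Wm$, the operator $H$ is non-negative and $\Phi(H)$ is supercritical.
\end{enumerate}
\end{theorem}

The proofs use two lemmas. For $f>0$ write $\ell_f(x,y)=\log f(y)-\log f(x)$.

\begin{lemma}\label{lem:gsr}
Let $P$ be a bounded self-adjoint operator given by a non-negative kernel, and let $J(dx,dy)=m(dx)P(x,dy)$. Let $r>0$ satisfy $r(y,x)=1/r(x,y)$ $J$-a.e., and let $c>0$ be such that $\kappa(x):=c-\int r(x,y)P(x,dy)\ge0$ a.e. Then for $u\in L^2$,
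\begin{equation}\label{eq:gsr}
c\|u\|^2-\ip u{Pu}=\int\kappa u^2\,dm+\frac12\int\Big(u(x)-\frac{u(y)}{r(x,y)}\Big)^2r(x,y)\,dJ.
\end{equation}
If $u>0$, then
\begin{equation}\label{eq:log}
\int u(x)u(y)\,|\log r-\ell_u|^2\,dJ\le2\big(c\|u\|^2-\ip u{Pu}\big).
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, $\int u(x)^2r\,dJ=\int u(y)^2r^{-1}\,dJ=\int(c-\kappa)u^2\,dm$. Expanding the square gives \eqref{eq:gsr}. For $u>0$, the last integrand in \eqref{eq:gsr} equals $u(x)u(y)(2\cosh s-2)$ with $s=\log r-\ell_u$, and $2\cosh s-2\ge s^2$.
\end{proof}

The second lemma transfers energy estimates from $E$ to $\wt E$.

\begin{lemma}\label{lem:lift}
Let $r$ be an excessive cocycle for $H$. Then $(\wt T_t)$ is a semigroup of self-adjoint Markovian contractions on $L^2(\wt m)$. Let $\psi$ be a Lipschitz function on $[0,\infty)$ such that $\psi(0)=0$ and $\psi'$ has compact support in $(0,\infty)$. For $u\in L^2_+$, the function $F(x,a)=\psi(u(x)/a)$ belongs to $L^2(\wt m)$, and
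\begin{equation}\label{eq:transfer}
\ip F{F-\wt T_tF}\le C_\psi\ip u{u-T_tu},\qquad C_\psi=2\int_0^\infty\psi'(s)^2\,\frac{ds}s.
\end{equation}
\end{lemma}
\begin{proof}
For Borel $F,G\ge0$,
\begin{equation}\label{eq:bilinear}
\int F\,\wt T_tG\,d\wt m=\int\Big(\int_0^\infty F(x,a)\,G\big(y,a\,r(x,y)\big)\,r(x,y)\,2a\,da\Big)J_t(dx,dy).
\end{equation}
With $a'=a\,r(x,y)$, the inner integral becomes $\int G(y,a')F(x,a'r(y,x))\,r(y,x)\,2a'\,da'$. Hence \eqref{eq:bilinear} is symmetric in $F$ and $G$. Since $\wt T_t1=Q_t1\le1$, the Cauchy--Schwarz inequality shows that $\wt T_t$ is a contraction on $L^2(\wt m)$.

For a.e.\ $x$ we have $T_{t+s}(x,\cdot)=\int T_t(x,dy)T_s(y,\cdot)$, and $x,y,z$ are equivalent for $T_t(x,dy)T_s(y,dz)$-a.e.\ $(y,z)$. The cocycle identity now gives $\wt T_t\wt T_s=\wt T_{t+s}$.

For $0\le p'\le p$ we have $\psi(p/a)-\psi(p'/a)=\int_{p'}^p\psi'(s/a)a^{-1}\,ds$. Moreover $\int_0^\infty\psi'(s/a)^2a^{-2}\,2a\,da=C_\psi$ for every $s>0$. Therefore
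\[
D(p,p'):=\int_0^\infty\big(\psi(p/a)-\psi(p'/a)\big)^2\,2a\,da\le C_\psi(p-p')^2,\qquad p,p'\ge0.
\]
Taking $p'=0$ shows that $F\in L^2(\wt m)$. Put $\kappa=1-Q_t1$. Identity \eqref{eq:gsr}, applied on $\wt E$ with $c=1$ and the constant cocycle $1$, gives
\[
\ip F{F-\wt T_tF}=\int\kappa(x)D(u(x),0)\,dm+\frac12\int D\Big(u(x),\frac{u(y)}{r(x,y)}\Big)r(x,y)\,dJ_t.
\]
By the bound on $D$ and \eqref{eq:gsr} on $E$, this is at most $C_\psi\ip u{u-T_tu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(1) If $H$ is subcritical, take $g>0$ with $I_H(g)<\infty$ and put $h=\int_0^\infty T_tg\,dt$. Then $\int gh\,dm<\infty$, so $h\in\mathcal H_+(H)$.

Otherwise, let $(u_k)$ be a divergent null sequence for $H$. Choose $1\ge\varepsilon_k\downarrow0$ with $\varepsilon_k\|u_k\|^2\le8^{-k}$. For a fixed strictly positive $\varphi\in L^2$, let $h_k$ be a Borel version of $(\varepsilon_k+H)^{-1}\varphi$ with values in $(0,\infty)$. Then $T_th_k\le e^{\varepsilon_kt}h_k$ a.e. Define
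\[
\cR=\{(x,y):\ell_{h_k}(x,y)\text{ converges in }\mathbb R\},\qquad r(x,y)=\lim_{k\to\infty}\frac{h_k(y)}{h_k(x)}.
\]
This is a cocycle, and its definition does not involve $t$.

Fix $t>0$. For $j\in\{k,k+1\}$, apply \eqref{eq:log} with $P=T_t$, $c=e^{\varepsilon_kt}$, $u=u_k$ and the cocycle $h_j(y)/h_j(x)$. By \eqref{eq:form},
\[
\int u_k(x)u_k(y)\,|\ell_{h_j}-\ell_{u_k}|^2\,dJ_t\le2(e^{\varepsilon_kt}-1)\|u_k\|^2+2t\,q_H(u_k)\le2t(e^t+1)\,8^{-k}.
\]
Multiplying by $4^k$ and summing, we find
\[
\sum_k4^k\,u_k(x)u_k(y)\,|\ell_{h_{k+1}}-\ell_{h_k}|^2<\infty\qquad J_t\text{-a.e.}
\]
Since $u_k(x)u_k(y)\to\infty$ $J_t$-a.e., for $J_t$-a.e.\ pair we have $|\ell_{h_{k+1}}-\ell_{h_k}|\le2^{-k}$ for all large $k$. Thus $J_t(\cR^c)=0$. By Fatou's lemma, $\int r(x,y)T_t(x,dy)\le\liminf_k T_th_k(x)/h_k(x)\le1$ a.e.

(2) Keep the sequence $(u_k)$, and let $r$ be any excessive cocycle. Lemma \ref{lem:gsr} with $c=1$ gives
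\[
\int(1-Q_t1)u_k^2\,dm\le t\,8^{-k},\qquad\int u_k(x)u_k(y)\,|\log r-\ell_{u_k}|^2\,dJ_t\le2t\,8^{-k}.
\]
Sum over $k$ and use $u_k\to\infty$. We obtain $Q_t1=1$ a.e.\ and $\log r=\lim_k\ell_{u_k}$ $J_t$-a.e. The limit does not depend on $r$.

(3) By Lemma \ref{lem:lift}, only strong continuity remains. Let $F(x,a)=1_B(x)\psi(1/a)$, where $m(B)<\infty$ and $\psi$ is Lipschitz with compact support in $(0,\infty)$. By \eqref{eq:transfer} with $u=1_B$,
\[
\|F-\wt T_tF\|^2\le2\ip F{F-\wt T_tF}\le2C_\psi\ip{1_B}{1_B-T_t1_B}\to0\qquad(t\downarrow0).
\]
These functions span a dense subspace of $L^2(\wt m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $A=\Phi(H)$. The measure associated with $e^{-tA}$ is $J^A_t=\int J_s\,\eta_t(ds)$, where $J_0$ is $m$ on the diagonal (Appendix \ref{app}). Hence $r$ is also excessive for $A$. Formula \eqref{eq:bilinear} is linear in $J_t$, so the lift of $e^{-tA}$ is $\int\wt T_s\,\eta_t(ds)=e^{-t\wt A}$, where $\wt A=\Phi(\wt H)$. In particular, Lemma \ref{lem:lift} applies to $A$ and $\wt A$.

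\emph{Step 1: if $A$ is subcritical, then $\wt A$ is transient.} Take $g>0$ with $I_A(g)<\infty$, and take $\phi>0$ of norm one in $L^2(2a\,da)$. Put $F(x,a)=g(x)\phi(a)$. For each $c>0$ the function $c\,\phi(c\,\cdot)$ also has norm one. So \eqref{eq:bilinear} and the Cauchy--Schwarz inequality give $\ip F{e^{-t\wt A}F}\le\ip g{e^{-tA}g}$. Hence $I_{\wt A}(F)<\infty$. Since $F>0$, transience follows as in Lemma \ref{lem:null}, (3)$\Rightarrow$(1), which does not use irreducibility.

\emph{Step 2: if $A$ is not subcritical, then $\wt A$ is recurrent.} Let $(u_k)$ be a divergent null sequence for $A$, let $\psi(s)=(s-1)_+\wedge1$, and put $F_k(x,a)=\psi(u_k(x)/a)$. Then $F_k\to1$ a.e. By \eqref{eq:transfer} and \eqref{eq:form}, $q_{\wt A}(F_k)\le C_\psi q_A(u_k)\to0$.

Transience and recurrence exclude each other, so (1) follows. From now on assume that $A$ is not subcritical. By \eqref{eq:subsub}, neither is $H$, and Theorem \ref{thm:exist}(2) applies.

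\emph{Step 3: $A$ is critical if and only if $r$ is a coboundary.} Suppose that $f_k\to h$ a.e., $0<h<\infty$ and $q_A(f_k)\to0$. By \eqref{eq:compare}, $\ip{f_k}{f_k-T_tf_k}\to0$ for each $t$. Fatou's lemma in \eqref{eq:gsr} gives $r(x,y)=h(y)/h(x)$ $J_t$-a.e.

Conversely, suppose that $r$ is equivalent to $h(y)/h(x)$. Then the two agree $J_t^A$-a.e. With $v=u/h$, identity \eqref{eq:gsr} reads
\begin{equation}\label{eq:hrep}
\ip u{u-e^{-tA}u}=\int\kappa u^2\,dm+\frac12\int\big(v(x)-v(y)\big)^2h(x)h(y)\,dJ^A_t.
\end{equation}
For $u\ge0$, neither term increases when $v$ is replaced by $v\wedge1$. With $(u_k)$ as in Step 2, we conclude that
\begin{equation}\label{eq:trunc}
q_A(u_k\wedge h)\le q_A(u_k)\to0,\qquad u_k\wedge h\to h\quad\text{a.e.}
\end{equation}
So $A$ is critical with ground state $h$.

\emph{Step 4: $r$ is a coboundary if and only if the invariant measure exists.} If $r$ is equivalent to $h(y)/h(x)$, then $Q_t$ is $h^2m$-symmetric. As $Q_t1=1$, the measure $h^2m$ is invariant. Conversely, let $k^2m$ be invariant, with $0<k<\infty$. For Borel $f\ge0$,
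\begin{align*}
\int fk\,T_tk\,dm&=\int f(y)k(y)k(x)\,dJ_t\\
&\le\Big(\int f(y)k(x)^2r(x,y)\,dJ_t\Big)^{1/2}\Big(\int f(y)k(y)^2r(y,x)\,dJ_t\Big)^{1/2}=\int fk^2\,dm.
\end{align*}
Here the first factor is evaluated by invariance, and the second by $Q_t1=1$. Thus $k\in\mathcal H_+(H)$. By uniqueness, $r$ is equivalent to $k(y)/k(x)$.

Steps 3 and 4 prove (2), (3) and the final assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
(1) Take an excessive cocycle. Since $J_t(\cR^c)=0$, condition (NS) implies $(m\otimes m)(\cR)>0$. So the class $C$ of some point $x_0$ has positive measure. We have $J_t(C\times C^c)=0$, and (PI) forces $m(C^c)=0$. With $h=r(x_0,\cdot)$ we have $r(x,y)=h(y)/h(x)$ on $C\times C$, so $r$ is a coboundary. Now apply Theorem \ref{thm:main}.

(2) This is proved in Example \ref{ex:torus}.
\end{proof}

The first corollary recovers \cite[Theorems 3.5--3.7]{OS26} without (IB). Once (PI) is known for $\Phi(H)$, it can also be deduced from \cite{Sc21}.

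\begin{corollary}\label{cor:doob}
The operator $A=\Phi(H)$ is supercritical if and only if $\mathcal H_+(A)=\emptyset$. For every $h\in\mathcal H_+(A)$, the form $v\mapsto q_A(vh)$ on $L^2(h^2m)$ is transient if $A$ is subcritical and recurrent if $A$ is critical.
\end{corollary}
\begin{proof}
Apply the theorems with $A$ in place of $H$ and the identity in place of $\Phi$. If $A$ is subcritical, then $\mathcal H_+(A)\ne\emptyset$ by the proof of Theorem \ref{thm:exist}(1), and $\int|v|(g/h)\,h^2dm\le q_A(vh)^{1/2}$ gives transience. Otherwise, $\mathcal H_+(A)\ne\emptyset$ exactly when the unique excessive cocycle is a coboundary, that is, when $A$ is critical. Recurrence then follows from \eqref{eq:trunc}.
\end{proof}

The second corollary extends \cite[Corollary 3.12, Proposition 3.13]{OS26} to all three types.

\begin{corollary}\label{cor:type}
Either $\Phi(H)$ is subcritical, or it has the same type as $H$. If $\Phi'(0+)<\infty$, it always has the same type as $H$. If $\Phi(H)$ is critical, its ground state is unique up to a constant factor and is that of $H$.
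\end{corollary}
\begin{proof}
If $\Phi(H)$ is not subcritical, neither is $H$, and both types are decided by whether $r$ is a coboundary. If $\Phi'(0+)<\infty$, then $q_{\Phi(H)}\le\Phi'(0+)q_H$, which gives the converse of \eqref{eq:subsub}. Finally, if $h$ and $h'$ represent the same cocycle, then $(h/h')(x)=(h/h')(y)$ $J_t$-a.e. By (PI), $h/h'$ is constant.
\end{proof}

\section{Application to wave equations}\label{sec:wave}
Let $A=\Phi(H)$. For $g\in L^2$ the solution of \eqref{eq:wave} is $w_g(t)=A^{-1/2}\sin(tA^{1/2})g$, where the multiplier takes the value $t$ at zero. We call $w_g$ \emph{bounded} if $\sup_{t\geq0}\|w_g(t)\|<\infty$.

\begin{theorem}\label{thm:wave1}
There is an absolute constant $c>0$ such that, for all $g\in L^2$ and $\tau>0$,
\begin{equation}\label{eq:growth}
c\,\ip g{(\tau^{-2}+A)^{-1}g}\le\frac1\tau\int_0^\tau\|w_g(t)\|^2dt\le\sup_{t\le\tau}\|w_g(t)\|^2\le2\,\ip g{(\tau^{-2}+A)^{-1}g}.
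\end{equation}
Hence $w_g$ is bounded if and only if $I_A(g)<\infty$, that is, $g\in\operatorname{Ran}A^{1/2}$. The operator $A$ is subcritical if and only if $w_g$ is bounded for some non-zero $g\in L^2_+$. If $A$ is not subcritical, the time average in \eqref{eq:growth} tends to infinity for every such $g$.
\end{theorem}
\begin{proof}
We have $\|w_g(t)\|^2=\int\lambda^{-1}\sin^2(t\sqrt\lambda)\,\rho_g(d\lambda)$. For $t\le\tau$ the integrand is at most $\tau^2\wedge\lambda^{-1}\le2(\tau^{-2}+\lambda)^{-1}$. Its average over $[0,\tau]$ is $(2\lambda)^{-1}(1-z^{-1}\sin z)$ with $z=2\tau\sqrt\lambda$, and is $\tau^2/3$ at $\lambda=0$. Since $1-z^{-1}\sin z\ge c'(z^2\wedge1)$, this average is at least $c(\tau^{-2}+\lambda)^{-1}$. This proves \eqref{eq:growth}. Let $\tau\to\infty$ and use Lemma \ref{lem:null}.
\end{proof}

This answers the question from \cite{So25}. Together with \eqref{eq:subsub}, it extends \cite[Theorem 4.10]{OS26} to $\beta=1$ and to every $\Phi$, from a single initial velocity.

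We turn to velocities that change sign. For $k,k'\in L^2_+$, write $T_t\ge k\otimes k'$ if $T_tf\ge\ip{k'}fk$ for all $f\in L^2_+$. Equivalently, $J_t\ge(km)\otimes(k'm)$. Put
\[
\cG=\{g\in L^2:T_t\ge c\,|g|\otimes|g|\text{ for some }t,c>0\}.
\]
This class does not depend on $\Phi$.

\begin{theorem}\label{thm:wave2}
Assume {\rm(NS)}. Then $\cG$ is a dense subspace of $L^2$, and exactly one of the following holds.
\begin{enumerate}
\item $A$ is subcritical, and $w_g$ is bounded for every $g\in\cG$.
\item $A$ is critical with ground state $h$, every $g\in\cG$ satisfies $gh\in L^1$, and for such $g$
\[
w_g\text{ is bounded}\quad\Longleftrightarrow\quad\int_Egh\,dm=0.
\]
\end{enumerate}
In case (2), fix $g_0\in\cG$ with $\int g_0h\,dm=1$. Then for every $g\in\cG$,
\begin{equation}\label{eq:rankone}
\sup_{t\ge0}\Big\|w_g(t)-\Big(\int_Egh\,dm\Big)w_{g_0}(t)\Big\|<\infty.
\end{equation}
\end{theorem}

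We first record the properties of $\cG$.

\begin{lemma}\label{lem:small}
The class $\cG$ is a linear space and is invariant under every $T_s$. If $g\in\cG$ and $|f|\le|g|$, then $f\in\cG$. Under {\rm(NS)}, $\cG$ contains a strictly positive function.
\end{lemma}
\begin{proof}
Let $T_{t_i}\ge c_ik_i\otimes k_i$ with non-zero $k_i\in L^2_+$, $i=1,2$. For $t>2(t_1\vee t_2)$,
\[
T_t\ge c_ic_j\ip{k_i}{T_{t-t_i-t_j}k_j}\,k_i\otimes k_j\qquad(i,j\in\{1,2\}).
\]
The coefficients are positive by (PI). Averaging the four inequalities gives $k_1+k_2\in\cG$. Also $T_{t_1+2s}\ge c_1T_sk_1\otimes T_sk_1$. The assertion on $|f|\le|g|$ is immediate, and the first two follow.

Under (NS) there are $t,\varepsilon>0$, a set $B$ of finite measure, and a symmetric set $S\subset B\times B$ of positive measure such that $J_t\ge\varepsilon1_S\,m\otimes m$. Writing $S_x$ for the sections of $S$, we get
\[
J_{2t}(dx,dy)\ge\varepsilon^2m(S_x\cap S_y)\,m(dx)m(dy).
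\]
Choose $\delta>0$ such that $m(S_x)>2\delta$ on a set of positive measure. Cover the separable space $L^1$ by countably many balls of radius $\delta/2$ and consider the map $x\mapsto1_{S_x}$. We obtain $C\subset B$ of positive measure with $m(S_x)>2\delta$ and $m(S_x\triangle S_y)<\delta$ for all $x,y\in C$. Hence $1_C\in\cG$, and $T_11_C\in\cG$ is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave2}]
Density follows from Lemma \ref{lem:small}, and $A$ is not supercritical by Theorem \ref{thm:super}. Let $g\in\cG$ be non-zero, put $k=|g|$, and let $T_t\ge c\,k\otimes k$.

If $A$ is subcritical, take $f>0$ with $I_A(f)<\infty$. Then $T_tf\ge c\ip kfk$ and $I_A(T_tf)\le I_A(f)$. So $I_A(g)<\infty$, and $w_g$ is bounded.

Let $A$ be critical. By Theorem \ref{thm:main}, $h\ge T_th\ge c\,k\int kh\,dm$, so $M:=\int kh\,dm<\infty$. For $u\in L^2$, put $v=u/h$ and $\bar v=M^{-1}\int ku\,dm$. By \eqref{eq:gsr},
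\[
\ip u{u-T_tu}\ge\frac c2\iint\big(v(x)-v(y)\big)^2(kh)(x)\,(kh)(y)\,m(dx)m(dy)=cM\int(v-\bar v)^2kh\,dm.
\]
If $\int gh\,dm=0$, the Cauchy--Schwarz inequality and \eqref{eq:compare} give
\[
\ip gu^2=\Big(\int gh\,(v-\bar v)\,dm\Big)^2\le M\int(v-\bar v)^2kh\,dm\le\frac{t\vee1}{c\,\Phi(1)}\,q_A(u).
\]
Thus $I_A(g)<\infty$. If $\int gh\,dm\ne0$, the functions in \eqref{eq:trunc} satisfy $\ip g{u_k\wedge h}\to\int gh\,dm$ by dominated convergence, while $q_A(u_k\wedge h)\to0$. Thus $I_A(g)=\infty$. Theorem \ref{thm:wave1} now gives (2). Applying (2) to $g-(\int gh\,dm)g_0$ gives \eqref{eq:rankone}.
\end{proof}

Let $X$ be the Hunt process of $\cE$, with transition semigroup $P_t$, and let $A^+_t$ be the positive continuous additive functional of $\mu^+$. The strong Feller property (SF) says that $P_t$ maps bounded Borel functions to continuous functions. The Kato condition says that $\sup_x\mathbb E_x[A^+_t]\to0$ as $t\downarrow0$.

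\begin{corollary}\label{cor:SF}
Assume {\rm(SF)} and that $\mu^+$ is in the Kato class. Then {\rm(NS)} holds, and Theorem \ref{thm:wave2} applies to every bounded $g$ with compact support.
\end{corollary}
\begin{proof}
Put $P^+_tf(x)=\mathbb E_x[e^{-A^+_t}f(X_t)]$. For bounded $f$,
\[
\sup_x|P_t^+f(x)-P_\varepsilon P^+_{t-\varepsilon}f(x)|\le\sup|f|\,\sup_x\mathbb E_x[A^+_\varepsilon]\to0\qquad(\varepsilon\downarrow0).
\]
So $P^+_t$ is strong Feller. If $m(N)=0$, then $P^+_t1_N$ is continuous and vanishes a.e., hence everywhere. Thus $P_t^+$ has an absolutely continuous kernel. Since $T_t\ge P_t^+$ by Lemma \ref{lem:PI}, (NS) holds.

By Lemma \ref{lem:small}, there is a bounded, everywhere positive $k\in\cG$. Each $P^+_sk$ is continuous and belongs to $\cG$. For each $x$ we have $P_s^+1(x)\to1$ as $s\downarrow0$, so $P^+_sk(x)>0$ for small $s$. For compact $K$, it follows that $1_K\le C\sum_{i=1}^nP^+_{s_i}k$ for suitable $C$ and $s_i$. Hence $1_K\in\cG$.
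\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Supercritical diffusions on the infinite torus]\label{ex:torus}
Let $\T=\mathbb R/\mathbb Z$, and let $m$ be Haar measure on $E=\T^{\mathbb N}$. Take a summable sequence $a_1\ge a_2\ge\dots>0$, and let $\cE$ be the closure of $\sum_ja_j\int(\partial_jf)^2\,dm$ on smooth cylinder functions. This is a strongly local regular Dirichlet form, the form of a Brownian motion on $E$. Fourier expansion shows that its null space consists of the constants, so it is irreducible.

Let $\xi\in C^\infty(\T)$ be positive and non-constant, with $\int\xi^2=1$, and put $V=\xi''/\xi$. The operator $-d^2/dx^2+V$ on $\T$ is non-negative, with kernel $\mathbb R\xi$ and a spectral gap $\lambda_1>0$. Set $\mu=Wm$ with the continuous potential $W(x)=\sum_ja_jV(x_j)$, so that
\[
H=\sum_{j\ge1}a_j\big(-\partial_j^2+V(x_j)\big)\ge0.
\]
Define
\[
u_n(x)=\prod_{j\le n}\xi(x_j),\qquad\Pi_nf=u_n\int_{\T^n}u_nf\,dx_1\cdots dx_n,\qquad\Pi_0=I.
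\]
The $\Pi_n$ are decreasing orthogonal projections. The operator $H$ is the tensor sum of its non-negative parts in the variables $j\le n$ and $j>n$, and $\Pi_n$ projects onto the kernel of the first part. So $\Pi_n$ commutes with $H$, and
\begin{equation}\label{eq:gap}
H\ge\lambda_1a_n\quad\text{on the range of }I-\Pi_n.
\end{equation}
Moreover $\|u_n\|=1$ and $q_H(u_n)=b_n:=\big(\int_\T V\big)\sum_{j>n}a_j$. Jensen's inequality for the spectral measure of $u_n$ gives
\begin{equation}\label{eq:jensen}
q_{\Phi(H)}(u_n)\le\Phi(b_n).
\end{equation}

\emph{(a) $\Phi(H)$ is never critical.} Suppose that $f_k\to h$ a.e., $0<h<\infty$ and $q_{\Phi(H)}(f_k)\to0$. Fix $n$. By \eqref{eq:gap}, $\|f_k-\Pi_nf_k\|\to0$, so $\Pi_nf_k\to h$ a.e.\ along a subsequence. Hence $h/u_n$ depends only on $(x_j)_{j>n}$. By independence of the coordinates,
\[
\Big|\int_Ee^{is\log h}\,dm\Big|\le\Big|\int_\T e^{is\log\xi}\,dx\Big|^n\qquad\text{for all }n.
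\]
For $s\ne0$ the right side tends to zero, since $\xi$ is continuous and non-constant. This contradicts the continuity at $s=0$ of the characteristic function of $\log h$.

\emph{(b) Given $\Phi$, the $a_j$ can be chosen so that $\Phi(H)$ is supercritical.} Since $\Phi(0+)=0$, we can let $a_j$ decrease so fast that $\Phi(b_n)\le n^{-1}(\min\xi)^{2n}$. For any strictly positive $g\in L^1$, \eqref{eq:jensen} then gives $\int u_ng\,dm\ge\sqrt n\,\|g\|_{L^1}\,q_{\Phi(H)}(u_n)^{1/2}$, and $\int u_ng\,dm>0$. So $\Phi(H)$ is not subcritical. With (a), this proves Theorem \ref{thm:super}(2).

\emph{(c) An exact threshold.} Let $a_j=e^{-\theta j}$ with $\theta>0$, and put $\gamma=-\int_\T\log\xi^2\,dx$, which is positive by Jensen's inequality. We claim that for $0<\beta\le1$,
\[
H^\beta\text{ is subcritical if }\beta\theta<\gamma,\qquad H^\beta\text{ is supercritical if }\beta\theta\ge\gamma.
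\]
Under $m$, the sequence $S_n=\log u_n^2+\gamma n$ is a centred random walk with bounded non-degenerate steps.

Let $\beta\theta\ge\gamma$. By \eqref{eq:jensen}, $q_{H^\beta}(u_n)\le Ce^{-\gamma n}$. Subcriticality would therefore give $g>0$ with $\sup_n\int e^{S_n/2}g\,dm<\infty$. Choose $\varepsilon>0$ with $m(g<\varepsilon)<1/4$. For each $M$, the central limit theorem gives $m(S_n\ge M)\to1/2$. Hence $\liminf_n\int e^{S_n/2}g\,dm\ge\varepsilon e^{M/2}/4$ for every $M$, a contradiction. By (a), $H^\beta$ is supercritical.

Let $\beta\theta<\gamma'<\gamma$. By the strong law of large numbers, the set $B=\{u_n^2\le Ce^{-\gamma'n}\text{ for all }n\ge0\}$ has positive measure for large $C$. For $g=1_B$ we have $\|\Pi_ng\|^2\le Ce^{-\gamma'n}$. So $g=\sum_{n\ge1}(\Pi_{n-1}-\Pi_n)g$, and \eqref{eq:gap} gives
\[
I_{H^\beta}(g)\le\sum_{n\ge1}\frac{\|\Pi_{n-1}g\|^2}{(\lambda_1a_n)^\beta}\le C'\sum_{n\ge1}e^{-(\gamma'-\beta\theta)n}<\infty.
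\]
By Lemma \ref{lem:null}, $H^\beta$ is subcritical.
\end{example}

\begin{example}[A supercritical operator on the circle]
Katznelson \cite{Katz77} constructed $C^\infty$ diffeomorphisms $\sigma$ of $\T$, with irrational rotation number, that are ergodic for Lebesgue measure and preserve no equivalent $\sigma$-finite measure. Let $U$ be the unitary operator $Uf=\sqrt{\sigma'}\,f\circ\sigma$. Then $H=2-U-U^{-1}\ge0$ is the Schr\"odinger operator for the irreducible regular Dirichlet form $\int(f\circ\sigma-f)^2\sqrt{\sigma'}\,dx$ and the smooth potential $2-U1-U^{-1}1$.

Suppose that $h\in\mathcal H_+(H)$. Since $T_t\ge e^{-2t}(1+tU+tU^{-1})$ on non-negative functions, letting $t\downarrow0$ gives $Uh+U^{-1}h\le2h$. For a.e.\ $x$, the sequence $n\mapsto U^nh(x)$ is then positive and concave on $\mathbb Z$, hence constant. So $h^2dx$ is $\sigma$-invariant, which is impossible. By Corollary \ref{cor:doob}, $H$ is supercritical.

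Here $\cR$ is the orbit relation, and the ground state cocycle is $r(x,\sigma^nx)=(\sigma^n)'(x)^{-1/2}$. The semigroup $Q_t$ is the continuous-time simple random walk along the orbits of $\sigma$. Its lift is the same walk along the orbits of $(x,a)\mapsto(\sigma x,a\,\sigma'(x)^{-1/2})$, which is the Maharam extension of $\sigma$ in the coordinate $a^2$.
\end{example}

\begin{example}[The critical Hardy operator]
Let $0<\alpha\le2$, $\alpha<d$ and $\delta=(d-\alpha)/2$. Let $H=(-\Delta)^{\alpha/2}-\lambda_*|x|^{-\alpha}$ on $\mathbb R^d$, where $\lambda_*$ is the sharp Hardy constant. This operator is critical with ground state $|x|^{-\delta}$. By \cite{MS04,BGJP19}, its heat kernel is comparable to
\[
\big(1+t^{\delta/\alpha}|x|^{-\delta}\big)\big(1+t^{\delta/\alpha}|y|^{-\delta}\big)\,p^0_t(x,y),
\]
where $p^0_t$ is the free kernel; for $\alpha=2$ the Gaussian constants in the two bounds may differ. Hence bounded functions with compact support lie in $\cG$. For a non-zero such function $g_0\ge0$,
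\[
\ip{g_0}{T_sg_0}\asymp(1+s)^{-1}\asymp\int_0^1e^{-\lambda s}\,d\lambda.
\]
Integrating against the measure $\int_0^\infty e^{-zt}\eta_t(ds)\,dt$ gives, uniformly in $z>0$,
\[
\ip{g_0}{(z+\Phi(H))^{-1}g_0}\asymp\int_0^1\frac{d\lambda}{z+\Phi(\lambda)}.
\]
So $\Phi(H)$ is subcritical if $\int_0^1d\lambda/\Phi(\lambda)<\infty$, and critical otherwise. Particular subordinators for this operator are treated in \cite[Example 5.2]{OS26}, and complete Bernstein functions in \cite{O26}.

In the critical case, let $g$ be bounded with compact support. By Theorems \ref{thm:wave1} and \ref{thm:wave2}, $w_g$ is bounded if $\int g|x|^{-\delta}dx=0$. Otherwise,
\[
\sup_{t\le\tau}\|w_g(t)\|^2\asymp\int_0^1\frac{d\lambda}{\tau^{-2}+\Phi(\lambda)}\qquad(\tau\to\infty).
\]
The right side is of order $\log\tau$ for $\Phi(\lambda)=\lambda$, and of order $\log\log\tau$ for $\Phi(\lambda)=\lambda\log(1+1/\lambda)$.
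\end{example}

\appendix
\section{Positivity and kernels of Schr\"odinger semigroups}\label{app}
Let $T_t^+$ be the semigroup of the Dirichlet form $\cE^{\mu^+}$ on $\cD(\cE)\cap L^2(\mu^+)$. It is given by $T_t^+f(x)=\mathbb E_x[e^{-A^+_t}f(X_t)]$, and $\cD(\cE)\cap C_c(E)$ is a core for this form \cite[Section 5.1]{CF12}.

\begin{lemma}\label{lem:PI}
We have $T_tf\ge T_t^+f$ for $f\in L^2_+$, and $H$ satisfies {\rm(PI)}.
\end{lemma}
\begin{proof}
The inequality $\int f^2d\mu^-\le\cE^{\mu^+}(f,f)$ extends from the core to $\cD(\cE^{\mu^+})$. For $0<\theta<1$, the form $q^\theta(f,f)=\cE^{\mu^+}(f,f)-\theta\int f^2d\mu^-$ is therefore closed on $\cD(\cE^{\mu^+})$, and it satisfies $q^\theta(f_+,f_-)\le0$. For $f\in L^2_+$ and $z>0$, let $u$ and $v$ be the $z$-resolvents of $f$ for $\cE^{\mu^+}$ and $q^\theta$, and put $w=(u-v)_+$. Then
\[
z\|w\|^2\le q^\theta(u-v,w)+z\ip{u-v}w=-\theta\int uw\,d\mu^-\le0,
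\]
so $u\le v$. As $\theta\uparrow1$, the forms $q^\theta$ decrease to a form whose closure is $\cE^\mu$. Their resolvents converge strongly to that of $H$ by \cite[Theorem VIII.3.11]{Kato}. Domination of the resolvents gives domination of the semigroups.

An irreducible positivity preserving self-adjoint semigroup is positivity improving \cite{Si73}. This applies to $e^{t\mathcal L}$. Since $A_t^+$ is finite before the lifetime, $T^+_t$ is positivity improving as well, and hence so is $T_t$.
\end{proof}

We now construct the kernels used in Section \ref{sec:main}. Fix a strictly positive $\varphi\in L^2$. The map $f\mapsto T_t(\varphi f)/T_t\varphi$ on $L^\infty$ is positive, preserves $1$, and is continuous along monotone sequences. Since $E$ is a standard Borel space, this map is represented by a probability kernel, by the usual construction of regular conditional distributions. We obtain a kernel $T_t(x,dy)$ for $T_t$, unique for a.e.\ $x$. Uniqueness gives the Chapman--Kolmogorov identity for a.e.\ $x$, for each pair of times.

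The measure $J_t$ is determined by $\int f(x)g(y)\,dJ_t=\ip f{T_tg}$ for $f,g\in L^2_+$. It is symmetric, and it does not charge $N\times E$ or $E\times N$ when $m(N)=0$. The measure $\varphi(x)\varphi(y)J_t(dx,dy)$ is finite, and its value on a rectangle is continuous in $t$. By the monotone class theorem, $t\mapsto J_t(B)$ is Borel for every Borel $B\subset E\times E$. Thus $\int J_s\,\eta_t(ds)$ is a measure. It agrees on rectangles with the measure associated with $e^{-t\Phi(H)}$, so the two coincide.

\end{document}
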